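# Committee Monotonicity and Proportional Justified Representation with Asymptotically Optimal Proportionality Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phragmén's sequential rule is committee monotonic and satisfies proportional justified representation (PJR). It guarantees an ℓ-cohesive group about ℓ/2 approved winners on average, which is the best bound known for a rule with these two properties. We construct a polynomial-time committee monotonic rule that satisfies PJR exactly, even in the stronger form PJR+ with the Droop quota, and guarantees an average of ℓ − o(ℓ). The leading constant is optimal. We also show that under Phragmén's own rule, the ℓ winners promised by PJR can always be found on the ballots of just two members of the group.

## 1 Introduction

In an approval-based committee election, k candidates are chosen on the basis of the voters' approval sets. Often k is not known in advance, or a whole ranking is required. One then needs a *committee monotonic* rule, which never drops a winner when k increases.

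Brill, Freeman, Janson and Lackner [5] proved that this requirement is compatible with proportionality: Phragmén's sequential rule (seq-Phragmén) satisfies *proportional justified representation* (PJR). A cohesive group that deserves ℓ seats thus has ℓ winners on the union of its ballots.

PJR says little about individual members of the group. Their average number of approved winners is measured by the *proportionality degree*. Skowron [14] showed that seq-Phragmén has degree at least (ℓ−1)/2, and that the factor 1/2 cannot be improved for this rule. Kaźmierowski et al. [10] report this as the highest degree known for a committee monotonic rule satisfying PJR. Without committee monotonicity, degree ℓ−1 is attainable [2]. We show that the factor of two can be removed.

### 1.1 Results and Outline of the Paper

Sections 2 and 3 cover related work and notation. Section 4 defines a new committee monotonic rule, *buffered Phragmén*, and Section 5 shows that it runs in polynomial time. In Section 6 we prove that it satisfies the Droop version of PJR+ (Theorem 3) and has proportionality degree ℓ − o(ℓ) (Theorem 4). The error term does not depend on the numbers of voters, candidates or seats. We then strengthen the theorem of [5] for seq-Phragmén itself: the union over the group may be replaced by a union over two voters (Theorem 11).

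## 2 Related Work

Extended justified representation (EJR) is due to Aziz et al. [1], PJR to Sánchez-Fernández et al. [12], and PJR+ to Brill and Peters [7]. The guarantee of [5] has been strengthened to priceability [11] and to full PJR [9], also with the Droop quota [8]. The maximin support method [13] and the Solid Coalition Refinement rule [3] are further committee monotonic rules satisfying PJR.

Skowron et al. [15] initiated the study of average satisfaction along rankings. Sequential PAV has a higher degree than seq-Phragmén for moderate committee sizes [14], but it fails PJR [12]. EJR is compatible with committee monotonicity when candidates can be elected repeatedly [6]. Becker and Frank [4] list the general question as open, and we do not settle it.

Our rule builds on the monetary formulation of seq-Phragmén [11]. It lets voters pay on behalf of others, which is related to the redistribution of loads in [13]. Potential functions on balances were used by Skowron [14], and our logarithmic potential is in the spirit of the analysis of PAV [1, 2].

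## 3 Preliminaries

There is a set N of n voters and a set C of m candidates. Voter i approves $A_i\subseteq C$, and $N_c\neq\emptyset$ is the set of voters approving c. For a set W of winners and $Z\subseteq N$, let
$$u_i=|A_i\cap W|,\qquad W(Z)=W\cap\bigcup_{i\in Z}A_i .$$
For any quantity $z_i$ attached to voters, we write $z(Z)=\sum_{i\in Z}z_i$.

The rules below run in continuous time. Every voter earns money at rate 1, starting from balance $b_i=0$, and every candidate costs 1. The committee $W_k$ consists of the first k candidates bought, so these rules are committee monotonic. Several purchases may happen at the same time. A *moment* is a time together with a position in the sequence of purchases.

If τ is the time of purchase k+1, then $n\tau\ge k+1$, because balances are never negative.

In seq-Phragmén, c is bought as soon as $b(N_c)=1$, and its approvers pay their entire balances.

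## 4 Buffered Phragmén

Seq-Phragmén loses a factor of two when the supporters of a good candidate are served at staggered times, so that on average each holds half of what she usually pays. Voters can avoid this by keeping a buffer and spending only a small part of it at a time. However, PJR forces a group that pays for its winners alone to spend everything at once.

Our rule therefore allows buffers only to the extent that outsiders have helped to pay. A second kind of purchase makes sure that such help can get started.

Let $y_{iw}$ be the payment of voter i for winner w, and let $y_w(Z)=\sum_{i\in Z}y_{iw}$. A nonempty set Z of voters is *open* if its members approve a common unelected candidate. Its *surplus* is
$$\sigma(Z)=\sum_{w\in W(Z)}\bigl(1-y_w(Z)\bigr)=\sum_{i\notin Z}\ \sum_{w\in W(Z)}y_{iw}.$$
Let $\sigma_i$ be the least surplus of an open set containing i, or ∞ if there is none. The *window* and the *offer* of voter i are
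$$a_i=\bigl\lfloor\min\{1+\sigma_i/2,\ (u_i+1)^{1/4}\}\bigr\rfloor,\qquad \beta_i=b_i/a_i .$$
A set that is open was open at all earlier moments, and σ(Z), $\sigma_i$ and $a_i$ never decrease. Hence an offer grows at rate at most 1 and never jumps upwards. For an integer L ≥ 2, voter i is *L-senior* if $u_i\ge L^{10}$.

**Buffered Phragmén.** Every unelected candidate c receives the following collections of bids.

- *Plain bids.* Each $i\in N_c$ bids $\beta_i$.
- *L-assisted bids*, for each L ≥ 2. Only L-senior voters take part. Let G be the set of L-senior voters $i\in N_c$ with $\sigma_i\le L$. For a voter j, let $\kappa_j$ be
$$\frac1{2L^4}\sum_{w\in A_j\cap W}y_w(G),$$
rounded down to a multiple of 1/n. An L-senior approver i bids $(1-1/L)\beta_i$. An L-senior non-approver j with $\sigma_j\le L$ bids $(1-1/L)\min\{1,\kappa_j\}\,\beta_j$.

As soon as some collection totals at least 1, its candidate is bought. The bids are collected in a fixed order until exactly 1 has been paid, and ties are broken in a fixed way. Time advances only while all totals are below 1.

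We call a winner *plain* or *L-assisted* according to how it was bought.

**Lemma 1.** *At every moment, with time t, the following hold for every open set Z.*

*(a) $\beta(Z)\le1$.*

*(b) W(Z) contains at most $L\sigma(Z)$ winners that are L-assisted.*

*(c) Z has paid at most σ(Z)/2 for winners outside W(Z).*

*(d) $|Z|t-1\le|W(Z)|\le|Z|t+\sigma(Z)$.*

*Moreover:*

*(e) Write each payment of a voter j for a winner she does not approve as $f\beta_j$, where $f\le1$. These fractions f sum to $O((u_j+1)^{3/10})$.*

*Proof.* (a) The plain total of an unelected candidate is continuous between purchases and does not increase at a purchase. Time stops when it reaches 1.

(b) By (a), Z pays at most 1 − 1/L for an L-assisted winner. Each such winner in W(Z) thus adds at least 1/L to σ(Z).

(c) A voter i belongs to G in at most $L^2+1$ of the L-assisted purchases. Indeed, just before the last of them she lies in an open set of surplus at most L, and (b) applies to this set.

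If $c\notin W(Z)$ is bought with L-assisted bids, then $G\cap Z=\emptyset$, and every $j\in Z$ has $\kappa_j\le(2L^4)^{-1}\sum_{i\in G}\sum_{w\in W(Z)}y_{iw}$. Summing over all assisted purchases outside W(Z) gives
$$\sum\max_{j\in Z}\kappa_j\ \le\ \sum_{L\ge2}\frac{L^2+1}{2L^4}\,\sigma(Z)\ \le\ \frac{\sigma(Z)}2. \tag{1}$$
By (a), Z pays at most $\max_{j\in Z}\kappa_j$ in each of these purchases.

(d) Let $\pi\le\sigma(Z)/2$ be the amount in (c). Then
$$b(Z)=|Z|t-|W(Z)|+\sigma(Z)-\pi .$$
The upper bound follows from $b(Z)\ge0$. All windows in Z are at most $1+\sigma(Z)/2$, so (a) gives $b(Z)\le1+\sigma(Z)/2$. This yields the lower bound.

(e) Only values $L\le u_j^{1/10}$ occur. Fix L and consider the last L-assisted purchase in which j pays as a non-approver. Just before it, j lies in an open set Z with $\sigma(Z)\le L$. At most $L^2$ earlier L-assisted winners lie in W(Z), and by (1) the others contribute at most L/2. So the fractions for this L sum to at most $L^2+L/2+1$. Now sum over L. ∎

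## 5 Computational Aspects

**Theorem 2.** *Buffered Phragmén can be computed in polynomial time.*

*Proof.* Fix an unelected $c\in A_i$. Build a network with source i and an additional sink. It has arcs j → w of infinite capacity for $w\in W$ and $j\in N_w$, arcs w → j of capacity $y_{jw}$, and arcs of infinite capacity from $N\setminus N_c$ to the sink. Its minimum cut equals $\min\{\sigma(Z):i\in Z\subseteq N_c\}$. Thus all $\sigma_i$ can be computed.

Only $L\le m$ matters, and between purchases every total is linear in time. Let Λ = lcm(1, …, m), which has O(m) bits. Every bid is a balance times a multiple of $1/(n\Lambda^2)$ in [0,1]. Each purchase therefore multiplies a common denominator of all times, balances and payments by at most $n^3\Lambda^4$. ∎

## 6 Buffered Phragmén and Representation

### 6.1 Representation Axioms

A group V is *ℓ-cohesive* if $|V|\ge\ell n/k$ and its members approve ℓ common candidates. For such groups:

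- PJR requires $|W(V)|\ge\ell$;
- EJR requires $u_i\ge\ell$ for some $i\in V$;
- *proportionality degree* g requires $u(V)/|V|\ge g(\ell)$.

*Droop-PJR+* requires $|W(V)|\ge\ell$ whenever $|V|>\ell n/(k+1)$ and $V\subseteq N_c$ for some $c\notin W$.

If all common candidates of an ℓ-cohesive group are elected, every member has ℓ winners. It therefore suffices to consider open groups. In particular, Droop-PJR+ implies PJR.

### 6.2 Proportional Justified Representation

**Theorem 3.** *Buffered Phragmén satisfies Droop-PJR+.*

*Proof.* Let $V\subseteq N_c$ with $c\notin W_k$ and $|V|>\ell n/(k+1)$. Apply Lemma 1(d) just before purchase k+1. It gives $|W_k(V)|\ge|V|(k+1)/n-1>\ell-1$. ∎

### 6.3 Proportionality Degree

The following is our main result.

**Theorem 4.** *For every ε > 0 there is a $\lambda_0$ such that the following holds for all instances. If $c\notin W_k$, $V\subseteq N_c$ and $|V|(k+1)/n\ge\lambda_0$, then*
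$$\frac1{|V|}\sum_{i\in V}|A_i\cap W_k|\ \ge\ (1-\varepsilon)\,\frac{|V|(k+1)}{n}.$$

Voters with a large surplus have large windows, and Lemma 5 shows that they are served at almost the right rate. The main work concerns the period in which many members of V have a small surplus. Since c is never bought with assistance, these members must have paid heavily towards the winners of one almost self-financing set S (Lemma 8). Nearly all offers of S are then available to c. So V can hold very little just before S buys a winner, and this forces V to be served often (Lemma 9).

**Conventions.** Fix ε < 1/10, and consider the process until just before purchase k+1, at time τ. Put v = |V| and $\lambda=v\tau\ge v(k+1)/n$. We show that at the end
$$u(V)\ge(1-5\varepsilon)\lambda v-o(\lambda v), \tag{2}$$
which proves the theorem. Asymptotic notation refers to λ → ∞, with constants depending only on ε.

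We may assume that $u(V)<\lambda v$ at the end. We write $E_i$ for any error term $O((u_i+1)^{1/3}\log\lambda)$, with $u_i$ taken at the end. By concavity, $E(V)=o(\lambda v)$.

We use the following constants:
$$\alpha=2\lceil1/\varepsilon\rceil,\quad x=\frac{\varepsilon}{32\alpha},\quad D=32(\alpha+1),\quad R=3\lceil1/x\rceil+3,\quad \zeta=\frac{\varepsilon}{32D^2R},$$
$$\rho_r=\frac{\zeta^r}{2\alpha},\quad L_0=\Bigl\lceil\frac4{\rho_R}\Bigr\rceil,\quad \gamma=\Bigl(\frac{\rho_R}4\Bigr)^2,\quad K=\Bigl\lceil\frac{3\alpha}\gamma\Bigr\rceil,\quad M=K+4L_0^4 .$$
From now on, *senior* means $L_0$-senior.

For $\theta=\Theta(1/v)$, define the potential
$$\Psi_i=a_i\ln\bigl(1+b_i/(a_i\theta)\bigr).$$
It has four properties:

- Between purchases, it grows at rate $1/(\theta+\beta_i)$.
- It does not decrease when $a_i$ increases.
- If $a_i>1$, a payment $f\beta_i$ with f ≤ 1 lowers it by at most $-a_i\ln(1-f/a_i)\le fa_i/(a_i-1)$.
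- Since $b_i\le\tau$, we always have $0\le\Psi_i=O(a_i\log\lambda)$, which is a term $E_i$.

**Lemma 5.** *Suppose that all members of $Y\subseteq V$ have $\sigma_i>\alpha$ at a moment with time s. Then after this moment u(Y) increases by at least $(1-2\varepsilon)|Y|^2(\tau-s)-o(\lambda v)$.*

*Proof.* Take θ = ε/v. By Lemma 1(a) and Cauchy–Schwarz, Ψ(Y) grows at rate at least $|Y|^2/(1+\varepsilon)$.

An approved purchase lowers $\Psi_i$ by at most 1 + ε if $a_i\ge1+\alpha/2$. This condition fails only while $u_i=O(1)$, so the other approved purchases cost O(log λ) in total. A member of Y who pays for a winner she does not approve has $u_i\ge2^{10}$, and hence $a_i\ge2$. By Lemma 1(e), these payments cost $E_i$ in total.

The final value of Ψ(Y) is o(λv), and $(1+\varepsilon)^{-2}\ge1-2\varepsilon$. ∎

We say that a time interval I *counts* for voter i if she approves a winner bought in I, or if $\beta_i\le|I|/8$ at the end of I.

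**Lemma 6.** *Suppose that g disjoint intervals, each of length at least $\theta=\Theta(1/v)$, count for i. Then she approves at least $g/3-E_i$ winners bought between the start of the first interval and the end of the last.*

*Proof.* Let h be the number of these winners. Discard the at most h intervals that contain one of them. Also discard the intervals in which her fractions from Lemma 1(e) sum to more than 1/4, or in which $a_i$ more than doubles. There are at most $E_i$ of these.

Consider a remaining interval I. At its end she still has at least 3/4 of all the money she held or earned in I. Thus $b_i\ge3|I|/4$ at the end, which forces $a_i\ge6$ there. It follows that throughout I we have $a_i\ge3$ and $\beta_i\le\frac43\cdot2\cdot|I|/8=|I|/3$. So the continuous growth of $\Psi_i$ during I is at least 3/4.

From the first remaining interval onwards, a payment $f\beta_i$ lowers $\Psi_i$ by at most 3f/2. Hence at most $2h+E_i$ intervals remain. ∎

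Initially all members of V have $\sigma_i=0$. Consider the first purchase after which fewer than εv of them have $\sigma_i\le\alpha$. Let s be its time, and call everything before this purchase the *first phase*. If there is no such purchase, let s = τ and let the first phase be the whole process.

If s ≤ ετ, then Lemma 5 already gives (2). So assume s > ετ, and put
$$s_0=\varepsilon s,\qquad \Delta=s-s_0 .$$
Both quantities are Θ(τ). Lemmas 7–9 concern only the first phase.

Let V° be the set of members of V who are senior at time $s_0$. We claim that $|V\setminus V^\circ|=o(v)$. Otherwise, let $V_0=V\setminus V^\circ$ have size Ω(v), and cut $[0,s_0]$ into Ω(λ) intervals of length $16/|V_0|$. Since $\beta(V_0)\le1$, each interval counts for at least half of $V_0$. Lemma 6 gives $u(V_0)=\Omega(\lambda v)$ at time $s_0$, a contradiction.

Call a set S *tight* if it is open and has $\sigma(S)\le\alpha$ at the end of the first phase. The same then holds throughout the phase. All windows in S are at most α, so $b(S)\le\alpha$. By Lemma 1(d), a period of length h contains $|S|h\pm(\alpha+1)$ purchases in W(S).

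A plain winner $w\in W(S)$ is *regular* for S if:

- S pays at least 1 − γ both for w and for the preceding winner in W(S); and
- S pays at most γ in total between these two purchases.

**Lemma 7.** *Let S be tight.*

*(a) At most K plain winners in W(S) are not regular.*

*(b) A regular winner w is bought at least $1/(2\alpha|S|)$ after its predecessor in W(S). At that moment $\beta(S\setminus N_w)\le\gamma$. Moreover, $|S\setminus N_w|\le4\alpha^2\gamma|S|$.*

*If $|S|\ge xv$, then also:*

*(c) All but $o(|S|\tau)$ winners in W(S) are regular. The set S° of members who are senior at time $s_0$ has size at least $(1-8\alpha^2\gamma)|S|$.*

*(d) For $Q\subseteq S$ with $|Q|\ge|S|/2$, the average of β(Q) over $[s_0,s]$ is at least 1/(5α).*

*Proof.* (a) S pays less than 1 − γ for at most α/γ winners in W(S). By Lemma 1(c), it pays more than γ in at most α/(2γ) of the gaps between winners in W(S). Together with the first winner, this leaves at most K exceptions.

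(b) After the predecessor of w is bought, $\beta(S)\le1-(1-\gamma)/\alpha$. Just before w is bought, $\beta(S\cap N_w)\ge1-\gamma$. The first two claims follow, since β(S) is at most 1 and grows at rate at most |S|.

The set $S\setminus N_w$ therefore holds at most αγ when w is bought. During the gap it earned at least $|S\setminus N_w|/(2\alpha|S|)$ and paid at most γ. This gives the third claim.

(c) S pays nothing for at most α winners in W(S). If it pays for an L-assisted winner, then $L\le|W(S)|^{1/10}$. By Lemma 1(b), W(S) thus contains only $O(|W(S)|^{1/5})$ assisted winners, and the first claim follows from (a).

In particular, Ω(λ) regular winners are bought before $s_0$. By (b) and Markov's inequality, all but $8\alpha^2\gamma|S|$ members approve at least half of them.

(d) The purchases in W(S) cut $[s_0,s]$ into at most $|S|\Delta+\alpha+2$ gaps, each of length at most $(\alpha+1)/|S|$. At time h into a gap, b(Q) is at least |Q|h minus the payments of S in this gap. These payments total at most α/2 over all gaps. By Cauchy–Schwarz, the average of b(Q) is at least $|Q|/(2|S|)-o(1)\ge1/5$. Finally, $\beta(Q)\ge b(Q)/\alpha$. ∎

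Let U be the set of members of V° with $\sigma_i\le\alpha$ at the end of the first phase. Then $|U|\ge\varepsilon v/2$. From time $s_0$ onwards, U is contained in the set G of the $L_0$-assisted bids for c. Let P be the set of plain winners bought before $s_0$.

**Lemma 8.** *There is a tight set S with $|S|\ge xv$ and $\sum_{w\in P\cap W(S)}y_w(U)\ge M$.*

*Proof.* For each $i\in U$ choose a tight set $S_i\ni i$, and let $U'=\{i\in U:|S_i|\ge xv\}$. We first show that
$$\Gamma:=\sum_{i\in U'}\ \sum_{\substack{w\in P\\ w\text{ regular for }S_i}}y_{iw}=\Omega(\lambda). \tag{3}$$

Take $\lfloor s_0/h\rfloor$ disjoint intervals of length $h=4\alpha/|U|$ in $[0,s_0]$. Call an interval *spoiled* for i if in it she pays for a non-regular winner in $W(S_i)$, or her fractions from Lemma 1(e) sum to more than 1/2. She pays for L-assisted winners only when $L\le u_i^{1/10}$. By Lemmas 7(a), 1(b) and 1(e), at most $E_i$ intervals are spoiled for her.

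Let $z_{iI}$ be the amount she pays in I for winners that are regular for $S_i$. If I is not spoiled, her balance at its end satisfies $b_i\ge h/2-z_{iI}$. Hence $\min\{z_{iI},h/2\}\ge h/2-b_i$. Since $b(U)\le\alpha$, summing gives
$$\sum_{i\in U}\sum_I\min\{z_{iI},h/2\}\ \ge\ \Bigl\lfloor\frac{s_0}h\Bigr\rfloor\Bigl(\frac{|U|h}2-\alpha\Bigr)-o(\lambda)\ =\ \frac{s_0|U|}4-o(\lambda).$$
If $i\notin U'$, at most $xvs_0+\alpha$ winners in $W(S_i)$ are bought before $s_0$. So $U\setminus U'$ contributes at most $2\alpha(xvs_0+\alpha)\le s_0|U|/8+O(1)$ to the left side. This proves (3).

Now suppose that no $S_i$ with $i\in U'$ has the required property. Let $J=\bigcup_{i\in U'}S_i^\circ$. For $j\in J$, put $\mu_j=\sum_{w\in P\cap A_j}y_w(U)$. Then $\mu_j<M$.

During $[s_0,s]$, each $j\in J$ is senior and has $\sigma_j\le\alpha\le L_0$. Since $M\ge2L_0^4$, her $L_0$-assisted bid for c is at least $\frac12(\mu_j/M-1/n)\beta_j$, whether or not she approves c. Between purchases these bids total less than 1, and each $\beta_j$ is at most 1. Therefore
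$$3M\ \ge\ \sum_{j\in J}\mu_j\beta_j\ \ge\ \sum_{i\in U'}\ \sum_{\substack{w\in P\\ w\text{ regular for }S_i}}y_{iw}\,\beta(S_i^\circ\cap N_w).$$
By Lemma 7(b,c), each set $S_i^\circ\cap N_w$ here contains at least half of $S_i$. Averaging over time with Lemma 7(d) gives $3M\ge\Gamma/(5\alpha)$. This contradicts (3) for large λ. ∎

**Lemma 9.** *Between time $s_0$ and the end of the first phase, u(V) increases by at least $(1-3\varepsilon)v^2\Delta-o(\lambda v)$.*

*Proof.* Take S from Lemma 8. By Lemma 7(a), U has paid at least $4L_0^4$ for winners in P that are regular for S. By Lemma 7(b) and Markov's inequality, all but $8\alpha^2\gamma|S|$ members of S approve winners accounting for at least half of this amount. These members have $\kappa_j\ge1$ in the $L_0$-assisted bids for c.

Let Q consist of those among them who lie in S°. Each $j\in Q$ bids $(1-1/L_0)\beta_j$ for c, and $|S\setminus Q|\le16\alpha^2\gamma|S|$.

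Call a regular winner w *good* if it is bought at a time $t_w>s_0+1/|S|$ and $y_w(S\setminus Q)\le\sqrt\gamma$. During $[s_0,s]$, the set $S\setminus Q$ pays at most $16\alpha^2\gamma|S|\Delta+\alpha$ in total. Since $16\alpha^2\sqrt\gamma\le\varepsilon/2$, Lemma 7(c) shows that this period contains at least $(1-\varepsilon)|S|\Delta$ good winners, and at most $\varepsilon|S|\Delta$ other winners in W(S).

Let w be good and $0\le\rho\le\rho_0$. Just before w is bought, $\beta(Q)\ge1-2\sqrt\gamma$. So, immediately before time $t_w-\rho/|S|$, we have $\beta(Q)\ge1-2\sqrt\gamma-\rho$. The $L_0$-assisted bids for c total less than 1 between purchases, and offers never jump upwards. Hence
$$\beta(V^\circ\setminus S)\ \le\ \rho+2\sqrt\gamma+2/L_0\ \le\ \rho+\rho_R\qquad\text{at time }t_w-\rho/|S|. \tag{4}$$

*Case 1: $|S|\ge Dv$.* Cut $[s_0,s]$ into $\lfloor8v\Delta\rfloor$ blocks of length 1/(8v). The second half of each block contains at least |S|/(32v) purchases in W(S). So at most 32εvΔ second halves contain no good winner, and at least 4vΔ contain one.

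In each such block, take the interval from its start up to and including the purchase of a good winner w in its second half. Its length is at least 1/(16v). By (4) with ρ = 0 and Lemma 7(b), the members of V° who do not approve w have total offer at most $\rho_R+\gamma$ at its end. The interval therefore counts for all but $128(\rho_R+\gamma)v\le v/10$ members of V°. Lemma 6 gives an increase of at least $\frac43\cdot\frac9{10}v^2\Delta-o(\lambda v)$, which suffices.

*Case 2: $xv\le|S|<Dv$.* For each good w and r = 1, …, R, take the interval from $t_w-\rho_{r-1}/|S|$ to $t_w-\rho_r/|S|$. By Lemma 7(b), all these intervals are disjoint. The r-th has length at least $\rho_{r-1}/(2|S|)$, and by (4) we have $\beta(V^\circ\setminus S)\le2\rho_r$ at its end. So it counts for all but $32\zeta|S|\le\varepsilon v/(DR)$ members of $V^\circ\setminus S$.

We apply Lemma 6 to $V^\circ\setminus S$. For $V\cap S$, we use that a good winner is approved by all but $4\alpha^2\gamma|S|\le\varepsilon v/D$ members of S. Up to a total error of o(λv), each good winner thus accounts for an increase of at least
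$$|V\cap S|+\frac R3|V\setminus S|-\frac{2\varepsilon v}D\ \ge\ v+\frac{|V\setminus S|}x-\frac{2\varepsilon v^2}{|S|}\ \ge\ (1-2\varepsilon)\frac{v^2}{|S|}.$$
The last inequality is clear if $|S|\ge v$. Otherwise it follows from $|V\setminus S|\ge v-|S|$ and $1/x\ge v/|S|$. Multiplying by the number of good winners completes the proof. ∎

*Proof of Theorem 4.* The case s ≤ ετ was handled above. Otherwise, Lemma 9 shows that the first phase contributes at least $(1-4\varepsilon)v^2s-o(\lambda v)$ to u(V). If s < τ, then more than (1−ε)v members of V have $\sigma_i>\alpha$ after the purchase that ends the first phase. By Lemma 5, the rest of the process contributes at least $(1-4\varepsilon)v^2(\tau-s)-o(\lambda v)$. Adding the two bounds gives (2). ∎

**Corollary 10.** *Buffered Phragmén is committee monotonic, runs in polynomial time, satisfies PJR, and has proportionality degree ℓ − o(ℓ).*

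No rule has degree greater than ℓ, since an ℓ-cohesive group may approve only ℓ candidates. The leading constant is therefore optimal.

### 6.4 Results for seq-Phragmén

For the original rule, the theorem of [5] can be strengthened without any asymptotics.

**Theorem 11.** *Let W be the committee of seq-Phragmén, let $c\notin W$, and let $V\subseteq N_c$ with $|V|>\ell n/(k+1)$. Then there are $i,j\in V$ with $|W\cap(A_i\cup A_j)|\ge\ell$.*

*Proof.* Let v = |V|, and let τ be the time of purchase k+1. Draw i and j independently and uniformly from V. Since c is unelected, $\mathbb E[b_i]\le1/v$ at every moment.

The purchases in $W\cap(A_i\cup A_j)$ cut [0, τ] into pieces. The length of each piece equals $\min\{b_i,b_j\}$ at its end.

Fix a winner w, approved by a fraction q of V, and consider the moment just before it is bought. Put
$$y=\mathbb E\bigl[b_i\mathbf 1_{w\in A_i}\bigr],\qquad X_w=\mathbb E\bigl[\min\{b_i,b_j\}\mathbf 1_{w\in A_i\cup A_j}\bigr].$$
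Bounding the minimum by the balance of an approver gives $X_w\le(2-q)y$. Using instead the balance of the non-approver, whenever there is one, gives $X_w\le2q(1/v-y)+qy$. Combining these bounds with weights q/2 and 1 − q/2 yields
$$X_w\le\frac{2q-q^2}v=\frac{\Pr[w\in A_i\cup A_j]}v .$$
The last piece has expected length at most 1/v. Summing over all pieces, we obtain
$$\mathbb E\,|W\cap(A_i\cup A_j)|\ \ge\ v\tau-1\ >\ \ell-1. \qquad ∎$$

The number two is optimal, because seq-Phragmén fails EJR [5]. The last inequality also recovers Skowron's bound (ℓ−1)/2, since $|W\cap(A_i\cup A_j)|\le u_i+u_j$.

## 7 Conclusion

Committee monotonicity and exact PJR can be combined, in polynomial time, with an asymptotically optimal proportionality degree.

The result falls short of the strongest statement one could hope for in two ways. First, our error term o(ℓ) decays slowly, and we claim no improvement over (ℓ−1)/2 for small ℓ. It would be interesting to determine the smallest additive loss that is compatible with PJR and committee monotonicity. Second, we do not decide whether a committee monotonic rule can satisfy EJR. Theorem 4 shows that some member of every ℓ-cohesive group can be given ℓ − o(ℓ) winners, and Theorem 11 shows that two members together can be given ℓ.
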